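\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}

\title{Ramadanov's Conjecture for Stein Domains\\ with Locally Homogeneous Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

The boundary singularity of the Bergman kernel of a strictly pseudoconvex domain was described by Fefferman [1] and by Boutet de Monvel and Sj\"ostrand [2]. It consists of a pole and a logarithmic term. Ramadanov [3] conjectured that the logarithmic term is absent only when the boundary is locally equivalent to the sphere. This is true in complex dimension two (Burns and Graham [4], Boutet de Monvel [5]), and for ellipsoids close to the ball (Hirachi [6]). Engli\v s and Zhang [7] disproved it for domains in general complex manifolds of dimension $n\ge3$. Their examples are disc bundles with homogeneous boundary. These contain compact complex submanifolds, so the question remained open for domains in $\C^n$ and in Stein manifolds.

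In this paper we shall prove the conjecture, in every dimension, for all Stein domains whose boundary is real analytic and locally homogeneous (Theorem 2). Thus the examples of [7] have no Stein counterpart, even if homogeneity is required only locally. We do not settle the conjecture for arbitrary boundaries.

The proof has two parts. A nonspherical boundary of this kind turns out to be modelled on a tube around a Euclidean space or a symmetric space of rank one. This is a local analogue of the theorem of Morimoto and Nagano [8]. For such a tube, the logarithmic term is governed by a one-dimensional Schr\"odinger operator. In even dimensions its absence forces this operator to have the same monodromy as its mirror image in the boundary.

Let us note that we also find all Grauert tubes without logarithmic term over closed flat or rank one locally symmetric manifolds (Corollary 1).

\section{The Logarithmic Term and the Model Hypersurfaces}

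Let $D=\{\varrho>0\}$ be a relatively compact strictly pseudoconvex domain with real analytic boundary in a Stein manifold of dimension $n\ge2$. The Bergman kernel of square integrable holomorphic $n$-forms has on the diagonal the form
\be A\varrho^{-n-1}+B\log\varrho, \label{fef}\ee
where $A$ and $B$ are smooth up to the boundary [1,2].

{\bf Definition 1.} {\em The boundary is said to be log-free if $B$ vanishes on it to infinite order.}

{\bf Definition 2.} {\em The boundary is said to be locally homogeneous if its germs at any two points are biholomorphically equivalent, and spherical if they are equivalent to a germ of the sphere.}

We shall use Kashiwara's theorem [9] (see also [5]) in the following form. Let $\varrho(z,w)$ be holomorphic near one of its zeros in $\C^n\times\C^n$, and suppose that at this point
\be J=\det\begin{pmatrix}0&\varrho_w\\ \varrho_z&\varrho_{zw}\end{pmatrix}\ne0. \ee
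The microlocal inverse of the kernel $\log\varrho$ is an expression $(A\varrho^{-n-1}+B\log\varrho)\,dz\,dw$, defined modulo power series, with $A\neq0$. It depends only on the hypersurface $\varrho=0$, and not on the coordinates $z$ or $w$. If $\varrho$ depends holomorphically on parameters, so do the Taylor coefficients of this expression. If $\varrho(z,\bar z)$ defines a piece of $\partial D$, then for $w=\bar z$ the expression is the singularity (\ref{fef}), up to a constant factor. In particular, being log-free is a local property.

Let $X$ be a compact simply connected symmetric space of rank one, of dimension $n$ and diameter $\pi$. It is described by two parameters:

\bigskip
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$X$ & $S^n$ & $\C P^l$ & ${\mathbb H}P^l$ & ${\mathbb O}P^2$\\
\hline
$\alpha=n/2-1$ & $n/2-1$ & $l-1$ & $2l-1$ & $7$\\
\hline
$\beta$ & $n/2-1$ & $0$ & $1$ & $3$\\
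\hline
\end{tabular}
\end{center}
\bigskip

The Jacobi operator has the eigenvalues $\kappa^2=1$ and $1/4$, with multiplicities $2\beta+1$ and $2(\alpha-\beta)$ (see [10] for these and the other facts on symmetric spaces used below).

Let $Z$ be the complexification of $X$, and let $\Omega$ be its invariant holomorphic volume form. The cosine of the distance extends to a holomorphic function $C(z,w)$ on $Z\times Z$. In the variable $z$ it satisfies
\be (\nabla C,\nabla C)=1-C^2,\qquad \Delta C=\beta-\alpha-(\alpha+\beta+2)C. \label{iso}\ee

Let $\tau$ be the conjugation of $Z$ with respect to $X$ or to the noncompact dual $X^-$, and put $u(z)=C(z,\tau z)$. At the point $\exp(iv)$ we have $u=\cosh2|v|$ in the first case and $u=\cos2|v|$ in the second. The {\em model hypersurfaces} are the strictly pseudoconvex germs of the following three types:
\be
\begin{array}{lll}
\mbox{I.}& 2|{\rm Im}\,z|=a \mbox{ in } \C^n, & a>0,\\
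\mbox{II.}& u=\cosh a \mbox{ for } X, & a>0,\\
\mbox{III.}& u=\cosh a \mbox{ for } X^-, & a\in i{\mathbb R}\setminus\pi i\Z.
\end{array}
\ee

{\bf Lemma 1.} {\em The determinant $J$ of the function $C$, taken with respect to $\Omega(z)\Omega(w)$, is a nonzero constant multiple of $(1-C^2)(1+C)^{\alpha-\beta}$. The set on which $C=\pm1$ and $dC=0$ has codimension at least two.}

{\bf Proof.} It is enough to compute $J$ at two points of $X$ at a small distance $t$. The two gradients are directed along the geodesic and have length $\sin t$. In the orthogonal directions the mixed Hessian has the eigenvalues $\kappa\sin t/\sin\kappa t$. This gives the first assertion.

Suppose that $C\mp1$ vanishes to order $k\ge2$ along a divisor. The first equation (\ref{iso}) gives $k=2$. Hence near a generic point of the divisor $C=\pm(1-g^2/2)$, and $(\nabla g,\nabla g)=1$ for $g=0$. Then $\Delta C=\mp1$ on the divisor. But by the second equation, $|\Delta C|$ is equal there to $2\alpha+2$ or $2\beta+2$, and both numbers are at least $2$.

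\section{The Radial Part of the Bergman Kernel}

In this section we shall express the vanishing of the logarithmic term through the solutions of a Riccati equation.

Let us put
\be
\begin{gathered}
x=\cosh r,\qquad \omega=(x-1)^\alpha(x+1)^\beta,\qquad \theta=\omega\sinh r,\\
h=\frac{\dot\theta}{2\theta},\qquad \rho=\frac{\alpha+\beta+1}2,\qquad E=\lambda^2-\rho^2,
\end{gathered}
\ee
where the dot denotes $d/dr$. The spherical functions of $X$ are the Jacobi polynomials $\varphi_k(x)$, normalized by $\varphi_k(1)=1$. For $\lambda=k+\rho$ they satisfy
\be \ddot\varphi+2h\dot\varphi=E\varphi. \label{rad}\ee
The corresponding eigenspace $H_k$ has dimension $d_k=\lambda\,\delta(\lambda)$, where
\be \delta(\lambda)={\rm const}\;\frac{\Gamma(\lambda+\rho)\,\Gamma(\lambda+\sigma)}{\Gamma(\lambda+1-\rho)\,\Gamma(\lambda+1-\sigma)},\qquad \sigma=\frac{\alpha-\beta+1}2. \label{delta}\ee
Since $\alpha\pm\beta$ are nonnegative integers, $\delta$ is a polynomial of degree $n-2$, and $\delta(-\lambda)=(-1)^n\delta(\lambda)$.

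Multiplication by $\theta^{1/2}$ carries the radial Laplace operator into a Schr\"odinger operator (Olshanetsky and Perelomov [11], Lemma 1). We shall apply this substitution to $\dot\varphi$. The function $\psi=\theta^{1/2}\dot\varphi$ satisfies $\dot\psi+h\psi=E\theta^{1/2}\varphi$, and therefore
\be \ddot\psi=(\lambda^2+V)\psi,\qquad
V=\frac{(\alpha+1)^2-\frac14}{4\sinh^2(r/2)}-\frac{(\beta+1)^2-\frac14}{4\cosh^2(r/2)}. \label{sch}\ee
For type I we put instead
\be x=\frac{r^2}2,\quad \omega=r^{n-2},\quad \theta=r^{n-1},\quad \rho=0,\quad \delta=\lambda^{n-2},\quad V=\frac{n^2-1}{4r^2}. \label{flat}\ee

The equation $\dot m+m^2=\lambda^2+V$ has two solutions which are formal Laurent series in $\lambda^{-1}$. They are exchanged by $\lambda\to-\lambda$, so that
\be m_\pm=S\pm M,\qquad M=\lambda+O(\lambda^{-1}),\qquad S=-\frac{\dot M}{2M}, \label{ric}\ee
with $M$ odd and $S$ even in $\lambda$. The corresponding formal values of $\dot\varphi/\varphi$ are
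\be \mu_\pm=\frac{E}{m_\pm+h},\qquad \dot\mu_\pm+\mu_\pm^2+2h\mu_\pm=E. \label{mu}\ee
Let us define formal series $\ell_j$, $j\in\Z$, by
\be \ell_0=1,\qquad \dot x\,\ell_{j+1}=\dot\ell_j+\Big(\mu_-+\frac{\dot\omega}\omega\Big)\ell_j. \label{ell}\ee
Since $\mu_-=-\lambda+O(1)$, this recursion is uniquely solvable in both directions, and $\ell_j$ has the leading term $(-\lambda/\dot x)^j$.

Finally, let $s_0(t)=1/t$ and $s_{j+1}=s_j'$. For $j<0$ we take $s_j$ of the form $t^{-j-1}(\log t+{\rm const})/(-j-1)!$.

{\bf Lemma 2.} {\em Let $x_0=x(a)$. On a model hypersurface the singularity of the Bergman kernel, divided by the invariant volume form, is $\sum_{j\le n}c_js_j(x_0-x)$ with constant $c_j$ and $c_n\neq0$. At $r=a$ we have}
\be \delta M\mu_-={\rm const}\sum_{j\le n}c_j\ell_j. \label{main}\ee

{\bf Proof.} We begin with type II, and consider the strictly pseudoconvex domain $u<x_0$ in $Z$. A holomorphic function on it is determined by its restriction to $X$. Hence the isotypic components of the Bergman space are the spaces $H_k\Omega$. For a real orthonormal basis $Y_i$ of $H_k$ the addition theorem gives $\sum|Y_i(z)|^2=d_k\varphi_k(u(z))$.

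Each eigenvalue $\kappa^2$ contributes to the volume density at $\exp(iv)$ the factor $\kappa^{-1}\sinh\kappa|v|\cosh\kappa|v|$. So the density in $r=2|v|$ is proportional to $\theta$. Thus, up to a constant, the Bergman kernel is $F(u)$, where
\be F(x)=\sum_{k\ge0}\frac{d_k\varphi_k(x)}{N_k},\qquad N_k=\int_0^a\varphi_k\theta\,dr. \ee
By (\ref{rad}), $N_k=\theta\dot\varphi_k/E$ at $r=a$ for $k\ge1$. By (\ref{fef}), $F$ has a singularity $\sum c_js_j(x_0-x)$ as $x$ increases to $x_0$.

Let $\nu$ be the probability measure on $[-1,1]$ for which the $\varphi_k$ are orthogonal. For $1\le x<y$ we have ([12], Theorem 9.1.1)
\be s_j(y-x)=\sum_k d_kR_{k,j}(y)\varphi_k(x),\qquad R_{k,j}(y)=\int s_j(y-t)\varphi_k(t)\,d\nu(t). \ee
The function $Q_k=R_{k,0}/\omega$ is the Jacobi function of the second kind, that is, the decaying solution of (\ref{rad}). As $y\to\infty$ we have $\varphi_kR_{k,0}\sim1/(d_ky)$, whence
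\be \theta\,(\dot\varphi_kQ_k-\varphi_k\dot Q_k)=2\lambda/d_k=2/\delta(\lambda). \label{wr}\ee

By the Rodrigues formula, for large $k$ the function $R_{k,j}(y)$ is, up to a factor depending only on $k$, equal to
\[ (-1)^j(k+j)!\int_{-1}^1(1-t)^{k+\alpha}(1+t)^{k+\beta}(y-t)^{-k-j-1}\,dt. \]
Laplace's method gives a complete asymptotic expansion of this integral, and $\varphi_k$ also has one ([12], Sec.~8.21). Both expansions can be differentiated. It follows that $\dot\varphi_k/\varphi_k$, $\dot Q_k/Q_k$ and $R_{k,j}/R_{k,0}$ have expansions in powers of $\lambda^{-1}$ that satisfy (\ref{mu}) and (\ref{ell}). These expansions are therefore $\mu_+$, $\mu_-$ and $\ell_j$. From (\ref{wr}) and (\ref{mu}) we now obtain, at $r=a$,
\be \frac1{N_kR_{k,0}}\sim-\frac{\delta M\mu_-}{\omega},\qquad d_k\varphi_kR_{k,0}\to\frac1{\sinh a}. \label{asy}\ee

Let $L\ge1$. The function $F(x)-\sum_{j\ge-L}c_js_j(x_0-x)$ has $L-1$ bounded derivatives on $[1,x_0)$. Suppose that the series
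\[ -\delta M\mu_-/\omega-\sum_{j\ge-L}c_j\ell_j \]
has a leading term $b\lambda^s$ with $b\ne0$ and $s\ge-L$. Differentiate the Jacobi series of our function $L-1$ times. By (\ref{asy}), its terms at $x=x_0$ are asymptotic to a nonzero multiple of $\lambda^{s+L-1}$. So they are eventually of one sign, and their sum diverges. All derivatives of $\varphi_k$ are nonnegative and nondecreasing for $x\ge1$. By monotone convergence the derivative of order $L-1$ is unbounded, which is a contradiction. This proves (\ref{main}) for type II.

Now let $U=\{C\ne\pm1\}\subset Z\times Z$. This set is connected. By Lemma 1, Kashiwara's theorem applies at each point $(z_0,w_0)\in U$ to the function $\varrho=C(z_0,w_0)-C(z,w)$. Both assertions of the lemma are identities between Taylor coefficients, which depend holomorphically on $(z_0,w_0)$. (The constant in (\ref{main}) is fixed by the leading terms.) We have proved them on the maximal totally real submanifold $w_0=\tau z_0$, $z_0\notin X$, where $\tau$ is the conjugation for $X$. Hence they hold throughout $U$, with $a$ a continuation of ${\rm arccosh}\,C(z_0,w_0)$. This covers type III. The particular branch of $a$ will play no role.

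For type I, take the sphere of radius $1/\varepsilon$ and use the variable $x=(\cosh\varepsilon r-1)/\varepsilon^2$. In normal coordinates the defining function is analytic in $\varepsilon$, and at $\varepsilon=0$ it defines a hypersurface of type I. The other quantities in (\ref{main}), suitably normalized, tend to (\ref{flat}). So both assertions pass to the limit.

{\bf Proposition 1.} {\em Let a model hypersurface be log-free. Then at $r=a$ the series $\delta M$ is a polynomial in $\lambda$ if $n$ is odd, and the series $\delta S$ is a polynomial in $\lambda$ if $n$ is even.}

{\bf Proof.} We have $c_j=0$ for $j<0$. By induction from (\ref{mu}) and (\ref{ell}), each $\ell_j$ with $j\ge0$ has the form $p+q\mu_-$, where $p$ and $q$ are polynomials in $\lambda^2$. So the right-hand side of (\ref{main}) has this form too. On dividing by $\mu_-$ we find
\be \delta M=q+\frac pE\,(S+h-M). \ee
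Let us separate the even and odd parts in $\lambda$. If $n$ is odd, then $\delta M$ is even, so $p=0$ and $\delta M=q$. If $n$ is even, then $\delta M$ is odd, so $p=-\delta E$ and $\delta S=q-\delta h$.

\section{Reflection of the Potential}

In this section we shall find when the conditions of Proposition 1 can hold.

{\bf Lemma 3.} {\em Let $n=2l+1$, and let $\delta M$ be a polynomial at $r=a$. Then the hypersurface is of type {\rm III}, $X=S^n$, and $\cosh a=0$.}

{\bf Proof.} For types II and III we must have $X=S^n$, so $V=l(l+1)/\sinh^2r$. Equation (\ref{sch}) has the solution
\be \psi_\lambda=(\partial_r-l\coth r)\cdots(\partial_r-\coth r)\,e^{\lambda r}=\chi(\lambda,r)\,e^{\lambda r}. \ee
Here $\chi$ is a monic polynomial of degree $l$ in $\lambda$, and the sum of its roots is $\frac12l(l+1)\coth r$. The $j$-th factor multiplies the Wronskian of the solutions for $\pm\lambda$ by $j^2-\lambda^2$. Hence
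\be M=\frac{\lambda\prod_{j=1}^l(j^2-\lambda^2)}{\chi(\lambda,r)\,\chi(-\lambda,r)}. \label{M}\ee
By (\ref{delta}), the roots of $\delta$ are the integers $j$ with $|j|<l$. So every root of $\chi(\lambda,a)$ must be an integer $j$ with $|j|\le l$.

For type III the sum of the roots is purely imaginary. It must therefore vanish, which gives $\cosh a=0$.

For type II, let $j$ be a root. The solutions $\psi_j$ and $\psi_{-j}$ have zero Wronskian. Both are nontrivial, since they have a pole of order $l$ at $r=0$. One of them is bounded as $r\to+\infty$, so $\psi_j$ is bounded. But $j^2+V>0$, and a nontrivial solution that vanishes at $a$ is unbounded by convexity. This is a contradiction.

For type I we replace $\coth r$ by $1/r$. The numerator of (\ref{M}) becomes $\pm\lambda^{2l+1}$, so all roots of $\chi$ must vanish. But their sum is $l(l+1)/(2a)\ne0$.

For even $n$ we shall use the principle that a differential intertwining operator preserves monodromy, which is familiar from the work of Duistermaat and Gr\"unbaum [13].

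{\bf Lemma 4.} {\em Let $\delta S$ be a polynomial at $r=a$, and put $\tilde V(r)=V(2a-r)$. For each $\lambda$ with $\delta(\lambda)\ne0$ there is a matrix $T(r)$, meromorphic on $\C$, with $\det T=1$ and $T_{12}(a)=0$, which carries the solutions $(\psi,\dot\psi)$ of {\rm(\ref{sch})} into those of the equation with the potential $\tilde V$.}

{\bf Proof.} Consider the formal solutions
\be \psi_\pm(r)=\Big(\frac{M(a)}{M(r)}\Big)^{1/2}\exp\Big(\pm\int_a^rM\Big),\qquad \tilde\psi_\pm(r)=\psi_\mp(2a-r). \ee
The potential $V$ is even about each of its poles. The coefficients of $M$ are differential polynomials in $V$ with an even number of derivatives in each term, so they have no residues. Hence the coefficients of the series $e^{\mp\lambda(r-a)}\psi_\pm$ and $e^{\mp\lambda(r-a)}\tilde\psi_\pm$ are meromorphic on $\C$.

Let $\Psi$ and $\tilde\Psi$ be the Wronski matrices of the pairs $\psi_\pm$ and $\tilde\psi_\pm$, and put $T=\tilde\Psi\Psi^{-1}$. The exponentials cancel, so $T$ is a formal Laurent series in $\lambda^{-1}$ with meromorphic coefficients. By (\ref{ric}),
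\be T(a)=\begin{pmatrix}1&0\\-2S(a)&1\end{pmatrix},\qquad
\dot T=\begin{pmatrix}0&1\\ \lambda^2+\tilde V&0\end{pmatrix}T-T\begin{pmatrix}0&1\\ \lambda^2+V&0\end{pmatrix}. \label{T}\ee
It follows that $\det T=1$, and that all derivatives of $\delta T$ at $r=a$ are polynomials in $\lambda$. The coefficients of the negative powers of $\lambda$ in $\delta T$ thus vanish to infinite order at $a$, and hence identically. So $\delta T$ is a polynomial in $\lambda$, and we may give $\lambda$ numerical values in (\ref{T}).

{\bf Lemma 5.} {\em Let $n$ be even, and let $\delta S$ be a polynomial at $r=a$. Then the hypersurface is of type {\rm III}, $X=S^n$, and $\cosh a=0$.}

{\bf Proof.} Equation (\ref{sch}) has a solution $r^{(n+1)/2}(1+O(r))$, which changes sign around $r=0$. By Lemma 4 the equation with the potential $\tilde V$ also has a solution that changes sign there. So $2a$ is a pole of $V$. This excludes types I and II. For type III it gives $2a\in\pi i\Z$, that is, $\cosh a=0$. In this case $\tilde V$ is obtained from $V$ by exchanging $\alpha$ and $\beta$.

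Suppose that $k=\alpha-\beta>0$. Let us denote by $(\xi,\eta)$ the equation
\be (1-x^2)y''+\big(\eta-\xi-(\xi+\eta+2)x\big)y'+\Big(\lambda^2-\frac{(\xi+\eta+1)^2}4\Big)y=0, \label{jac}\ee
and take $\xi=\alpha+1$, $\eta=\beta+1$. The substitution $\psi=\sinh^{\xi+1/2}(r/2)\cosh^{\eta+1/2}(r/2)\,y$ turns (\ref{sch}) into $(\xi,\eta)$. In the same way the reflected equation becomes $(\eta,\xi)$.

If $y$ satisfies $(\xi,\eta)$, then $f=(1-x)^\xi y$ satisfies $(-\xi,\eta)$, and $f^{(j)}$ satisfies $(j-\xi,j+\eta)$. Hence $(1-x)^{-\eta}f^{(k)}$ satisfies $(\eta,\xi)$. This gives a second intertwining matrix $T'$. It is meromorphic in $r$, because $k$ is an integer.

Let $2\lambda\notin\Z$. Then the hypergeometric equation $(\xi,\eta)$ has an irreducible monodromy group, generated by unipotent operators $U_1$ and $U_{-1}$ at $x=\pm1$. The loops around the two poles of $V$ adjacent to $a$ act by $\pm U_1^2$ and $\pm U_{-1}^2$. Since $2U_{\pm1}=1+U_{\pm1}^2$, these also act irreducibly. The operator $T^{-1}T'$ on the space of solutions commutes with them, so it is a scalar.

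Since $T_{12}(a)=0$ and $x(a)=0$, we conclude that $f(0)=0$ implies $f^{(k)}(0)=0$. On the other hand, (\ref{jac}) gives
\[ f^{(j+2)}(0)=-(\xi+\eta)f^{(j+1)}(0)-(\lambda^2-b_j)f^{(j)}(0), \]
where the $b_j$ do not depend on $\lambda$. Take $f(0)=0$ and $f'(0)=1$. Then $f^{(k)}(0)$ is a polynomial in $\lambda$. Its leading term is $(-\lambda^2)^l$ for $k=2l+1$, and $-l(\xi+\eta)(-\lambda^2)^{l-1}$ for $k=2l$. So it does not vanish for generic $\lambda$. This contradiction shows that $\alpha=\beta$, that is, $X=S^n$.

{\bf Theorem 1.} {\em A model hypersurface is log-free if and only if it is the hypersurface $u=0$ for real hyperbolic space. In that case it is spherical.}

{\bf Proof.} Necessity follows from Proposition 1 and Lemmas 3 and 5. For real hyperbolic space, $Z$ is the quadric $z_0^2-\sum z_j^2=1$ and $u=|z_0|^2-\sum|z_j|^2$. The local biholomorphism $z\mapsto(z_j/z_0)$ carries the hypersurface $u=0$ into the unit sphere, which is log-free.

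The boundary of a Grauert tube over a flat or rank one locally symmetric manifold is locally a model hypersurface. Hence we obtain

{\bf Corollary 1.} {\em A relatively compact Grauert tube over a closed flat or rank one locally symmetric manifold of dimension $n\ge2$ has log-free boundary if and only if the manifold has constant curvature $-\kappa^2<0$ and the radius of the tube is $\pi/(4\kappa)$.}

{\bf Remark.} The exceptional tubes are the well-known quotients of the complex ball by real hyperbolic lattices; see Burns and Shnider [14].

\section{Domains with Locally Homogeneous Boundary}

In this section we shall reduce the general case to the model hypersurfaces. Let $D$ be as in Sec.~2, let $W$ be its universal covering, and let $\overline W$ be the universal covering of $\overline D$. We need three known results.

\begin{description}
\item[1.] $D$ has the homotopy type of a complex of dimension at most $n$, the boundary $\partial D$ is connected, and $\pi_1(\partial D)\to\pi_1(D)$ is onto [15]. In particular, $\partial W$ is connected.
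\item[2.] $W$ is the ball if and only if $\partial D$ is spherical. If $\partial D$ is not spherical, every local equivalence between germs of $\partial W$ extends to an automorphism of $\overline W$ (Nemirovski and Shafikov [16]).
\item[3.] $D$ carries a complete K\"ahler--Einstein metric of negative Ricci curvature. Its curvature tensor tends at the boundary to that of constant holomorphic curvature. By uniqueness, its lift is invariant under ${\rm Aut}\,W$ (Cheng and Yau [17]).
\end{description}

Until Theorem 2 we assume that $\partial D$ is locally homogeneous and not spherical.

The Chern--Moser curvature (the Cartan curvature for $n=2$) then vanishes nowhere. Normalizing its length to one fixes a contact form, and with it a Webster metric. Hence the CR automorphisms of $\partial W$ form a Lie group. By result 2 this group is transitive, and its elements extend to $\overline W$. Let $G$ be its identity component and $\mathfrak g$ its Lie algebra.

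A field in $\mathfrak g$ is real analytic, so it extends holomorphically to a neighbourhood of $\partial W$. The corresponding one-parameter group of isometries of $W$ is continuous on an open set, and hence everywhere. Thus $\mathfrak g$ acts on $\overline W$ by holomorphic vector fields.

{\bf Lemma 6.} {\em There is a $G$-orbit $Y\subset W$ such that $W$ is diffeomorphic to the normal bundle of $Y$, and the other orbits in $W$ are the distance tubes around $Y$. Either $Y$ is a point, or it is totally real of dimension $n$ and is a Euclidean space or a simply connected symmetric space of rank one.}

{\bf Proof.} Let $b$ be the norm of the difference between the curvature tensor and its constant limiting value. This function is invariant under ${\cal A}={\rm Aut}\,W$ and tends to zero at $\partial D$. It is not identically zero, since $W$ is not the ball. So $\cal A$ is not transitive. Near $\partial W$ the orbits of $G$ have dimension at least $2n-1$. Therefore the proper isometric action of $\cal A$ has cohomogeneity one.

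An orbit on which $b\ne0$ has compact image in $D$. Since the metric is complete, the map $D\to W/{\cal A}$ is proper. The domain $D$ has exactly one end, so $W/{\cal A}$ is a closed half-line. Let $Y$ be the orbit over its endpoint, and let $K$ be the stabilizer of a point $o\in Y$. Then $W$ is the normal bundle of $Y$, and $K$ is transitive on the unit sphere of the normal space $N$.

In particular, $Y$ is connected and simply connected, and $D$ retracts onto the closed manifold $Y/\pi_1(D)$. By result 1, $\dim Y\le n\le\dim N$. So the tubes around $Y$ are connected. The group $G$ has an open orbit in one of them and acts by isometries, so it is transitive on that tube. By the equivariance of the normal exponential map it is transitive on every tube and on $Y$.

Multiplication by $i$, followed by orthogonal projection, gives a $K$-equivariant map $T_oY\to N$. Its image is $0$ or $N$. In the first case $Y/\pi_1(D)$ is a compact complex submanifold of a Stein manifold, so $Y$ is a point. In the second case the map is an isomorphism. Then $Y$ is totally real of dimension $n$, and $K$ is transitive on the directions in $T_oY$. A simply connected isotropic Riemannian manifold is Euclidean or symmetric of rank one [10].

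{\bf Proposition 2.} {\em The boundary $\partial D$ is locally equivalent to a model hypersurface.}

{\bf Proof.} Suppose first that $\dim Y=n$. After rescaling the metric, $Y$ is one of the spaces ${\mathbb R}^n$, $X$, $X^-$ of Sec.~2. Its embedding in its complexification $Z$ extends near $o$ to a biholomorphism $\Phi$ that intertwines the actions of $\mathfrak g$.

At each point of $\overline W$ the fields of $\mathfrak g$ span a real hyperplane or a maximal totally real subspace. So $\mathfrak g_\C$ spans the whole tangent space. On $Z$ the algebra $\mathfrak g_\C$ comes from a group action. Any path in $\overline W$ is an integral curve of a time-dependent element of $\mathfrak g_\C$, and integrating the same element on $Z$ continues $\Phi$ along the path. Since $\overline W$ is simply connected, we obtain an equivariant local biholomorphism $\Phi\colon\overline W\to Z$.

If $Y={\mathbb R}^n$ or $Y=X$, the invariant function $|{\rm Im}\,\Phi|$ or $u\circ\Phi$ is constant on $\partial W$. This gives type I or II.

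Let $Y=X^-$. The logarithm of the ratio of the K\"ahler--Einstein volume form to $|\Phi^*\Omega|^2$ is $G$-invariant and strictly plurisubharmonic. Its differential cannot vanish along a tube, since its Levi form would then vanish on the complex tangent spaces of the tube. So all the tubes, as well as $\partial W$, are strictly pseudoconvex.

The function $u\circ\Phi$ is constant on each of these hypersurfaces. Suppose that it is equal to $\pm1$ on one of them. By the second assertion of Lemma 1 its differential is nonzero at some point of that hypersurface. By the first assertion the Levi form is degenerate there, which is impossible. On the tubes close to $Y$ we have $-1<u\circ\Phi<1$. By continuity the same holds on $\partial W$, and we obtain type III.

It remains to exclude the case $Y=\{o\}$. By Cartan's theorem the action of the compact group $K$ is linear and unitary in suitable coordinates near $o$. These coordinates continue, as above, over the simply connected set $\overline W\setminus\{o\}$. They carry $\partial W$ locally onto an orbit in $\C^n$, that is, onto a sphere. This is contrary to our assumption.

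{\bf Theorem 2.} {\em Let $D$ be a relatively compact strictly pseudoconvex domain in a Stein manifold of dimension $n\ge2$, with real analytic locally homogeneous boundary. Then $\partial D$ is log-free if and only if it is spherical.}

{\bf Proof.} A spherical boundary is log-free, because this property is local. Suppose that $\partial D$ is log-free and not spherical. By Proposition 2 it is locally a model hypersurface. By Theorem 1 it is then spherical, which is a contradiction.

Together with result 2 this gives

{\bf Corollary 2.} {\em Under the assumptions of Theorem {\rm2}, the Bergman kernel of $D$ has no logarithmic term if and only if $D$ is covered by the ball.}

\begin{thebibliography}{99}
\bibitem{1} C. Fefferman, The Bergman kernel and biholomorphic mappings of pseudoconvex domains, Invent. Math. {\bf 26} (1974).
\bibitem{2} L. Boutet de Monvel and J. Sj\"ostrand, Sur la singularit\'e des noyaux de Bergman et de Szeg\H o, Ast\'erisque {\bf 34--35} (1976).
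\bibitem{3} I.P. Ramadanov, A characterization of the balls in $\C^n$ by means of the Bergman kernel, C. R. Acad. Bulgare Sci. {\bf 34} (1981).
\bibitem{4} C.R. Graham, Scalar boundary invariants and the Bergman kernel, in: Complex Analysis II, Lecture Notes in Math. {\bf 1276} (1987).
\bibitem{5} L. Boutet de Monvel, Compl\'ement sur le noyau de Bergman; Le noyau de Bergman en dimension 2, S\'eminaire EDP, \'Ecole Polytechnique (1985--86; 1987--88).
\bibitem{6} K. Hirachi, The second variation of the Bergman kernel of ellipsoids, Osaka J. Math. {\bf 30} (1993).
\bibitem{7} M. Engli\v s and G. Zhang, Ramadanov conjecture and line bundles over compact Hermitian symmetric spaces, Math. Z. {\bf 264} (2010).
\bibitem{8} A. Morimoto and T. Nagano, On pseudo-conformal transformations of hypersurfaces, J. Math. Soc. Japan {\bf 15} (1963).
\bibitem{9} M. Kashiwara, Analyse micro-locale du noyau de Bergman, S\'eminaire Goulaouic--Schwartz (1976--77).
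\bibitem{10} S. Helgason, Groups and Geometric Analysis, Academic Press (1984); J.A. Wolf, Spaces of Constant Curvature, McGraw-H
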